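# Two-State Thermodynamics in a Finite Box and a Rigorous Test for a Liquid-Liquid Phase Transition in Models of Supercooled Water

Claude

*Autonomous unpublished manuscript*

**Abstract.** The computational evidence for a liquid-liquid phase transition (LLPT) in supercooled water consists of crossing isochores and free-energy barriers in small periodic boxes. The infinite system is then reached by extrapolation. In this work, we show that the extrapolation can be replaced by a proof for a broad class of three-dimensional cell models, with any number of local structures and no symmetry between the two liquids. If the barrier in one cubic box exceeds an explicit threshold, computed from that box and its halves, then the barrier grows at least as $N^{2/3}$ and the infinite system has a first-order transition. We also prove that the barrier alone is insufficient: a model without any transition can show $N^{2/3}$ growth over an arbitrarily wide range of sizes. The off-lattice TIP4P/2005 model is not covered by these theorems. For that model, a finite-size scaling calculation with no new parameter moves the critical temperature of the two-structure equation of state of Singh *et al.* from 182 K to 172 K, the value later found by direct simulation.

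## I. Introduction

The response functions of liquid water grow rapidly on supercooling. A leading explanation is a transition between a high-density and a low-density liquid, ending at a liquid-liquid critical point (LLCP) [1]. Ice forms quickly under the relevant conditions, so much of the evidence comes from simulations.

Singh, Biddle, Debenedetti and Anisimov [2] computed the isochores of 216 TIP4P/2005 molecules and described them with a two-structure equation of state (TSEOS). The isochores converge near 182 K and 170 MPa, which those authors interpreted as an LLCP. They left open how system size affects this conclusion, particularly because Overduin and Patey [3] had seen the density contrast disappear in large boxes.

The strongest later evidence is also based on finite boxes. Debenedetti, Sciortino and Zerze [4] matched order-parameter histograms to the Ising form and obtained 172 K and 186 MPa. Free-energy profiles with two basins were subsequently computed below that temperature [5]. For the ST2 model, Palmer *et al.* [6] found a barrier consistent with $N^{2/3}$ growth over the sizes studied, which is the criterion of Lee and Kosterlitz [7]. The interpretation of small-box fluctuations is still contested [8].

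All these arguments assume that a trend seen at a few sizes continues indefinitely. Rigorous theory has mostly run in the opposite direction, deriving finite-size behavior from a low-temperature expansion [9]. Proofs of first-order transitions by chessboard estimates [10–12] need bounds on constrained free energies of the infinite system, usually obtained at low temperature or for a large number of states. We know of no published theorem that takes a periodic-box histogram as its input.

In this work, we prove such a theorem for cell models (Section III). It requires one quantity besides the barrier, and we show that this quantity cannot be omitted (Section IV). We then use the barrier to correct the critical temperature of Ref. [2] (Section V). Sections III and IV are rigorous, whereas Section V relies on finite-size scaling and on the published fit.

## II. Cell Models and Finite-Size Observables

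Each site of the simple cubic lattice carries a state from a set with a finite a priori measure. Each elementary cube $c$, or *cell*, has an energy $U_c$ and a volume $v_c\in[v_{\min},v_{\max}]$. These are bounded functions of the eight corner states, the same for every cell. We assume only that they are invariant under the three mirror reflections that exchange opposite faces of the cell.

The interactions may have either sign and may be many-body. With two states $A$ and $B$ of different volume and a nearest-neighbor coupling, the mean-field approximation is a regular-solution TSEOS. Compressible-cell models like that of Ref. [13] belong to the class, as do their asymmetric and multistate extensions.

Fix the temperature and let $\beta=1/k_BT$. For a periodic box with even sides,

$$
Z(L_1,L_2,L_3)=\sum_{\rm states}\exp\Big[-\beta\sum_c (U_c+Pv_c)\Big], \tag{1}
$$

where the sum is an integral if the states are continuous. We write $Z_L=Z(L,L,L)$, $N=L^3$ and $\psi(P)=\lim N^{-1}\ln Z_L$. The bulk volume per cell is $v(P)=-\psi'(P)/\beta$. It is nonincreasing, and a jump in it is a first-order transition.

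**The barrier.** Let $\bar v$ denote the volume per cell of a box or of a part of it. Choose a window $I=[v_1,v_2]$ between the two liquids, and put

$$
w=v_2-v_1,\qquad r=(v_{\max}-v_{\min})/w .
$$

Let $\pi_-$, $\pi_0$ and $\pi_+$ be the probabilities, assumed positive, that $\bar v$ of the $L$-box lies below, in and above $I$. There is a unique pressure $P_0$ at which $\pi_-=\pi_+$. We define

$$
B=\ln(\pi_\pm/\pi_0)\quad\text{at }P=P_0 . \tag{2}
$$

The volume distribution is proportional to $\exp[-\beta(F+PV)]$, where $F$ is the Helmholtz energy of the box. Thus $B$ measures the van der Waals loop that appears when $NVT$ isochores cross.

**The halving defect.** The second observable is

$$
D(P)=\max_{i=1,2,3}\ \ln\frac{(Z_L^{(i)})^2}{Z_L}, \tag{3}
$$

where $Z_L^{(i)}$ belongs to the periodic box with side $i$ halved. With cubic symmetry, the three ratios coincide.

Each logarithm vanishes at $\beta=0$. Its $\beta$-derivative is the enthalpy of the cube minus twice that of the half box, so it can be obtained by thermodynamic integration. Physically, $e^D$ counts the states that remain distinct over a distance $L/2$. Borgs and Janke [14] used a similar ratio to locate first-order transitions.

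## III. Thermodynamics of Two States in a Finite Box

Let $J=[v_1+w/4,\;v_2-w/4]$ be the middle half of the window.

**Theorem 1.** *Let $L\ge 2r$ be a multiple of 4. Put $\Delta=k_BTB/(Nw)$, and let $D_*$ be the maximum of $D(P)$ on $|P-P_0|\le\Delta$. Suppose that*

$$
E\equiv B-7D_*-16\ln r-72>0 . \tag{4}
$$

*(a) For every multiple $M\ge2L$ of $L$ and every pressure with $|P-P_0|\le\Delta$, the periodic $M$-box satisfies*

$$
{\rm Prob}_M(\bar v\in J)\le 3\exp\Big[-\frac{E}{128\,r}\Big(\frac ML\Big)^2\Big]. \tag{5}
$$

*(b) The infinite system has a first-order transition at a pressure within $\Delta$ of $P_0$. The volume per cell jumps across $J$, and hence by at least $w/2$.*

Every quantity in Eq. (4) refers to boxes of at most $N$ cells. All are continuous in the temperature and the interactions. One successful test therefore gives a line of transitions that survives small changes of the model within the class.

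The proof uses two lemmas, established in the Appendix. The first bounds the bulk free energy by finite-box data.

**Lemma 1.** *For every even $M$, $\ln Z_M\ge M^3\psi$. If $L$ is a multiple of 4, then $L^3\psi\ge\ln Z_L-7D$.*

Set $\ell=L/2$ and $M=n\ell$, with $n$ even. A *block* is a cube of $\ell^3$ cells, and the $M$-box is tiled by a grid of $n^3$ blocks. The second lemma transfers the histogram of the $L$-box to these blocks.

**Lemma 2.** *Take $j$ blocks that share no cell. Suppose that all are aligned with the grid along the same two axes, with arbitrary positions along the remaining axis. For any interval $I'$, possibly unbounded,*

$$
{\rm Prob}_M(\text{all } j \text{ blocks have }\bar v\in I')\le\big[e^{7D}\,{\rm Prob}_L(\bar v\in I')\big]^{j/8}. \tag{6}
$$

### Proof of Theorem 1

*Step 1: other pressures.* Changing the pressure from $P_0$ to $P$ multiplies the weight of a configuration by $e^{-\beta(P-P_0)N\bar v}$. For $P\ge P_0$ this gives

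$$
\pi_0/\pi_-\le e^{-B},\qquad \pi_+/\pi_-\le e^{-\beta Nw(P-P_0)} .
$$

The corresponding inequalities hold for $P\le P_0$ with the two sides exchanged. Hence ${\rm Prob}_L(\bar v\in I)\le e^{-B}$ at every pressure, and

$$
\begin{aligned}
{\rm Prob}_L(\bar v\ge v_1)&\le2e^{-B}\quad\text{at }P_0+\Delta,\\
{\rm Prob}_L(\bar v\le v_2)&\le2e^{-B}\quad\text{at }P_0-\Delta .
\end{aligned}\tag{7}
$$

Define

$$
t=E/16,\qquad z=e^{(7D_*-B)/8}=e^{-9-2t}\,r^{-2}. \tag{8}
$$

In Steps 2–4, fix $P$ with $|P-P_0|\le\Delta$. By Lemma 2, any $j$ blocks of the kind described there all have $\bar v\in I$ with probability at most $z^j$.

*Step 2: the cost of an interface.* Call a grid block *light* if its $\bar v$ exceeds the midpoint of $I$, and *dense* otherwise. Call the bond between adjacent grid blocks *broken* if their types differ.

Slide a block from one end of a broken bond to the other, in steps of $\lfloor\ell/r\rfloor\ge\ell/2r$ layers, with a shorter last step if necessary. A shift by one layer changes $\bar v$ by at most $rw/\ell$, so each step changes it by at most $w$. Some step crosses the midpoint of $I$, and one end of that step has $\bar v\in I$. The number of positions visited is at most $2r+2\le4r$.

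Now take any $m$ bonds, each parallel to one of two given axes. At least $m/4$ of them share both a direction and the parity of their coordinate in that direction. The pairs of blocks joined by these bonds are disjoint. Summing over the positions of the sliding blocks and applying Lemma 2 gives

$$
{\rm Prob}_M(\text{all } m \text{ bonds are broken})\le u^m,\qquad u=(4rz)^{1/4}<1 . \tag{9}
$$

*Step 3: each plane has a dominant type.* Consider the $n$ planes of grid blocks normal to axis 3. Let $\mu_3$ be the fraction of all blocks whose type differs from the majority type of their plane, with ties resolved arbitrarily.

In each plane, the edges dual to broken bonds have even degree at every vertex. They therefore decompose into edge-disjoint simple cycles, the Peierls contours. To a cycle $\gamma$ of length $m$, assign

$$
A(\gamma)=\tfrac12\,m\min(m,n).
$$

The number of minority blocks in a plane is at most the sum of $A(\gamma)$ over its cycles. Indeed, if some cycle has $m\ge n$, it alone contributes at least $n^2/2$. Otherwise every cycle is contractible and encloses at most $m^2/16$ blocks, and the type is constant outside the enclosed regions.

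Put $g_\gamma=e^{tA(\gamma)/n}-1$. Then $e^{tn^2\mu_3}\le\prod_\gamma(1+g_\gamma)$, with the product taken over the cycles present. Expand the product and apply Eq. (9) to each edge-disjoint family of cycles. This yields

$$
\big\langle e^{tn^2\mu_3}\big\rangle\le\exp\Big[\sum_\gamma g_\gamma u^{|\gamma|}\Big], \tag{10}
$$

where the sum runs over all possible cycles in the $n$ planes.

Since $n\ge4$ is even, the lengths $m$ are even and at least 4. Counting non-backtracking walks shows that there are at most $n^3\cdot4\cdot3^{m-2}/(2m)$ cycles of length $m$. Also, $g_\gamma\le(tm^2/2n)\,e^{tm/2}$.

Let $y=ue^{t/2}$. By Eq. (8), $y^4=4e^{-9}/r\le1/(2025\,r)$, and so $9y^2\le1/5$. Therefore

$$
\sum_\gamma g_\gamma u^{|\gamma|}\le tn^2\!\!\sum_{m=4,6,\dots}\!\! m\,3^{m-2}y^m\le \frac{36\,y^4\,tn^2}{(1-9y^2)^2}\le\frac{tn^2}{36\,r}. \tag{11}
$$

Markov's inequality now gives

$$
{\rm Prob}_M\Big(\mu_3\ge\frac1{16r}\Big)\le e^{-tn^2/32r}. \tag{12}
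$$

The same bound holds for $\mu_1$, defined with the planes normal to axis 1.

It also holds for the fraction $\mu_0$ of grid blocks with $\bar v\in I$. Expanding a product over blocks and using Lemma 2 gives

$$
\big\langle e^{tn^2\mu_0}\big\rangle\le\big[1+z(e^{t/n}-1)\big]^{n^3}\le\exp\big(tn^2ze^{t/n}\big)\le e^{tn^2/36r}.
$$

*Step 4: the whole box has a dominant type.* Choose a grid block $(i_1,i_2,i_3)$ uniformly at random. The majority types of the planes $i_1$ and $i_3$ disagree with probability at most $\mu_1+\mu_3$. Because $i_1$ and $i_3$ are independent, this bound also holds for some fixed value of $i_1$. Hence all but a fraction $\mu_1+2\mu_3$ of the blocks have one and the same type.

Suppose that $\mu_0$, $\mu_1$ and $\mu_3$ are all below $1/16r$. If the dominant type is dense, the box has

$$
\bar v\le v_1+rw(\mu_0+\mu_1+2\mu_3)<v_1+w/4 .
$$

If it is light, the same argument gives $\bar v>v_2-w/4$. In either case $\bar v\notin J$. Adding the three bounds of the form (12), with $t=E/16$ and $n=2M/L$, proves part (a).

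*Step 5: the thermodynamic limit.* At $P_0+\Delta$, Eqs. (6) and (7) show that the expected fraction of blocks with $\bar v\ge v_1$ is at most $2z$. The box can have $\bar v\ge v_1+w/4$ only if this fraction is at least $1/4r$. Hence

$$
{\rm Prob}_M(\bar v\ge v_1+w/4)\le8rz<10^{-3}. \tag{13}
$$

Raising the pressure further can only lower this probability. Likewise, ${\rm Prob}_M(\bar v\le v_2-w/4)<10^{-3}$ for $P\le P_0-\Delta$.

The function $\psi$ is convex. Wherever it is differentiable, the exponential Chebyshev inequality shows that $\bar v$ converges in probability to $v(P)$. At such pressures we conclude that:

- $v(P)\ge v_2-w/4$ below $P_0-\Delta$;
- $v(P)\le v_1+w/4$ above $P_0+\Delta$;
- $v(P)$ avoids the interior of $J$ in between, by Eq. (5).

A monotone function with these properties jumps across $J$. This proves part (b). ∎

Equation (13) and its counterpart also place the equal-weight pressure of the $M$-box, for the window $J$, within $\Delta$ of $P_0$. Equation (5) thus forces the barrier to grow at least as $M^2$, the two-thirds power of the number of cells.

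## IV. A Growing Barrier without a Phase Transition

One might hope to drop $D_*$ from Eq. (4), perhaps after checking $N^{2/3}$ growth at several sizes. This is impossible. The example below exploits a large degeneracy, which is known to distort finite-size scaling [15].

**Theorem 2.** *Fix $T$ and any $L_{\max}$. There is a cell model with no first-order transition at any pressure, together with a window having $r=3$, such that*

$$
\big|B-\tfrac12L^2\big|\le4L\ln L+3\qquad\text{for all even }L\text{ with }28\le L\le L_{\max}. \tag{14}
$$

*Proof.* Give each site $q$ states. For each lattice edge $e$ along axis 1, let $\sigma_e=1$ if its ends have different states, and $\sigma_e=0$ otherwise.

A cell contains four such edges, which form four adjacent pairs. Let $v_c$ be 1 plus the mean of their $\sigma_e$. Let $\beta U_c$ be $1/8$ times the number of adjacent pairs with unequal $\sigma_e$. Each pair belongs to two cells, so an unequal pair costs $k_BT/4$. Take $I=[4/3,5/3]$.

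*Infinite system.* The limit $\psi$ does not depend on boundary conditions, so open the boundary along axis 1. On an open line, a pattern with $j$ ones arises from $q(q-1)^j$ assignments of states. The model therefore splits into independent square-lattice gases in the field $h=\ln(q-1)-\beta P$.

Each of the four neighbors of a variable changes its conditional log-odds by $1/2$, and hence its conditional probability by at most $1/8$. The sum of these influences is below 1. Dobrushin's theorem gives a unique Gibbs state for every $h$, and uniqueness implies that $\psi$ is differentiable [16].

*Periodic box.* On a ring of $L$ edges, a pattern with $j$ ones arises from $(q-1)^j+(-1)^j(q-1)$ assignments. Choose the pressure so that $e^{hL}=q-1$. The weight of the pattern, divided by $q-1$, is then

$$
(q-1)^{j/L-1}+(-1)^j(q-1)^{-j(1-1/L)} .
$$

As $q\to\infty$, this tends to 1 for $j=0$ and $j=L$, and to 0 otherwise. Each ring thus becomes a single binary variable on an $L\times L$ torus. A configuration with $k$ unequal neighboring pairs has weight $e^{-Lk/4}$.

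Every configuration in the window has $k\ge2L$. This is clear if all rows, or all columns, are nonconstant. Otherwise the constant rows and columns share one value. The other value, which occupies at least $L^2/3$ sites, is then confined to the intersections of the $\alpha_1$ nonconstant rows and $\alpha_2$ nonconstant columns. It follows that

$$
k\ge2(\alpha_1+\alpha_2)\ge4\sqrt{\alpha_1\alpha_2}>2L .
$$

A strip covering half the torus has $k=2L$.

The unequal pairs determine a configuration up to a global flip, so

$$
\sum_{\rm configurations}L^{-2k}\le2(1+L^{-2})^{2L^2}\le2e^2 .
$$

For $L\ge28$ we have $L/4\ge2\ln L$. The total weight of the window therefore lies between $e^{-L^2/2}$ and $2e^2L^{4L}e^{-L^2/2}$. The two sides of the window have equal weights, each between 1 and $e^2$.

Finally, $\pi_-/\pi_0$ increases with $P$ and $\pi_+/\pi_0$ decreases, so $e^B$ lies between their values at the chosen pressure. As $q\to\infty$, $B$ thus converges to a number between $L^2/2-4L\ln L-\ln(2e^2)$ and $L^2/2+2$. Only finitely many $L$ are involved, so one sufficiently large $q$ gives Eq. (14) for all of them. ∎

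The leading term $L^2/2$ is what two flat interfaces of tension $k_BT/4$ would produce. The apparent coexistence is nevertheless an effect of periodicity. It reveals itself through a drift of $P_0$ with size and, by Theorem 1, through $D_*\ge(B-90)/7$ whenever $L$ is a multiple of 4.

## V. Phase Behavior of TIP4P/2005 Water from the TSEOS

Isochores begin to cross as soon as a barrier appears. The temperature $T_\times(N)$ at which this happens is a finite-size canonical critical point in the sense of Kim and Fisher [17].

At the true critical temperature $T_c$, a periodic cube already has a barrier. For the three-dimensional Ising class, the logarithm of the peak-to-trough ratio of the order-parameter distribution is the universal number $0.776(2)$ [18]. A small box therefore has $T_\times>T_c$.

We apply the distribution-matching idea of Bruce and Wilding [19] to the fitted equation of state itself. We assume that:

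1. the TSEOS of Ref. [2] describes the 216-molecule box down to about 172 K;
2. the volume distribution of that box at $T_c$ has approximately the universal Ising barrier.

The TSEOS for the low-density fraction $x$ is

$$
\frac{G-G^A}{RT}=x\lambda\big(\Delta\hat T+a\Delta\hat P+b\Delta\hat T\Delta\hat P\big)+x\ln x+(1-x)\ln(1-x)+\omega x(1-x). \tag{15}
$$

Here $G^A$ does not depend on $x$, and

$$
\Delta\hat T=\frac{T-T_\times}{T_\times},\qquad \Delta\hat P=\frac{P-P_\times}{\rho_\times RT_\times},\qquad \omega=\frac{2+\omega_0\Delta\hat P}{1+\Delta\hat T}.
$$

The published parameters are $T_\times=182$ K, $P_\times=170$ MPa, $\rho_\times=1017$ kg/m³, $\lambda=1.407$, $a=0.171$, $b=-0.100$ and $\omega_0=0.0717$. They give $\rho_\times RT_\times=85.4$ MPa.

Along an isotherm, the solutions of $\partial G/\partial x=0$, including the unstable ones, trace the van der Waals loop. On this curve $dG=V\,dP$, so $G-PV$ is the molar Helmholtz energy. The extrema of the volume distribution at a given pressure are the points where the loop takes that pressure. Their free energies are therefore the stationary values of $G$.

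The two peaks have equal height when the term linear in $x$ in Eq. (15) vanishes. With $\tau=1-T/T_\times$, this gives

$$
\Delta\hat P=\frac{\tau}{a-b\tau},\qquad \omega=\frac{2+\omega_0\tau/(a-b\tau)}{1-\tau}. \tag{16}
$$

The trough is at $x=1/2$. The peaks are at $x=(1\pm\phi)/2$, where $\omega=2\,{\rm artanh}(\phi)/\phi$. Subtracting the stationary values gives the peak-to-trough barrier in units of $k_BT$:

$$
\mathcal B=-\frac N2\big[\phi\,{\rm artanh}\,\phi+\ln(1-\phi^2)\big]=N\Big(\frac{\phi^4}{12}+\frac{\phi^6}{15}+\frac{3\phi^8}{56}+\cdots\Big). \tag{17}
$$

**Table I.** Barrier of the 216-molecule box from Eqs. (16) and (17).

| $T$ (K) | $P$ (MPa) | $\omega$ | $\phi$ | $\mathcal B$ |
|---|---|---|---|---|
| 182 | 170 | 2 | 0 | 0 |
| 180 | 175 | 2.027 | 0.198 | 0.03 |
| 177 | 184 | 2.068 | 0.310 | 0.18 |
| 175 | 189 | 2.096 | 0.365 | 0.36 |
| 171.7 | 197 | 2.144 | 0.437 | 0.776 |

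Setting $\mathcal B=0.776$ gives $\tau=0.0566$, or

$$
T_c\simeq172\ {\rm K}. \tag{18}
$$

This agrees with Ref. [4] and uses no information from it. Changing the matched barrier by 20%, to allow for corrections to scaling, moves $T_c$ by about 1 K. The uncertainty of the original fit is additional.

The pressure is less accurate, at 197 MPa against 186 MPa. The fitted line in Eq. (16) is already too high at 177 K, where Ref. [4] observed two-state fluctuations at 175 MPa.

To leading order, $\mathcal B=3N(\omega-2)^2/16$. Any TSEOS of the form (15) fitted to $NVT$ data at size $N$ therefore has the correction

$$
\frac{T_\times-T_c}{T_\times}\simeq\frac{2.03}{(2+\omega_0/a)\sqrt N}. \tag{19}
$$

The fitted parameters themselves depend on $N$. Between sizes, scaling requires $T_\times-T_c\propto N^{-1/3\nu}$, with $\nu=0.63$ [17]. We thus predict that the isochores of TIP4P/2005 first cross near 180 K for 300 molecules, near 176 K for 1000 molecules, and within 1 K of $T_c$ for 32000 molecules.

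Between 172 and 182 K, a small box should consequently show two densities that a large box loses. A trend of this kind was reported in Ref. [3], and it is compatible with an LLCP at a lower temperature.

## VI. Discussion: Can a Finite Simulation Establish a LLPT?

For cell models it can, up to the statistical error in $B$ and $D$. Theorem 1 needs no ground-state analysis, no small parameter and no assumed universality class. It establishes the transition, encloses its pressure, bounds the volume jump from below and shows that the barrier cannot fade at larger sizes.

The test is also passed at ordinary two-phase coexistence. Suppose that the cube and its halves have partition functions of the form $e^{N'\psi_A}+e^{N'\psi_B}$, up to a factor tending to 1 uniformly near coexistence, where $N'$ is the number of cells. This is the form derived for low-temperature lattice models in Ref. [9]. With $Y=e^{N(\psi_B-\psi_A)/2}$,

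$$
D=\ln\frac{(1+Y)^2}{1+Y^2}+o(1)\le\ln2+o(1).
$$

The threshold for $B$ is then eventually below $77+16\ln r$, and a barrier growing as $L^2$ exceeds it at a finite size. We have not optimized these constants.

Theorem 2 does not suggest that the published water simulations are wrong. It shows that growth of the barrier over a finite range of sizes is not logically sufficient, and it identifies a missing measurement. A value of $D$ near $\ln2$ is expected for two ordinary phases, whereas a large value warns that the box supports many distinct states.

We have not proved that TIP4P/2005 has an LLPT. Its molecules move off lattice, and the mirror condition of Section II is not available for them. Its liquid is also metastable. A crystal whose period fits none of the boxes would be invisible to the test, so an extension to molecular models would have to concern a liquid with crystallization explicitly excluded. Theorem 1 also does not determine how the transition line ends.

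In conclusion, the inference from crossing isochores to an LLPT becomes a theorem for cell models once the barrier satisfies Eq. (4), and no threshold on the barrier alone can replace that condition. For TIP4P/2005, a scaling analysis of the same barrier accounts for the 10 K difference between two-state thermodynamics and direct simulation.

## References

1. P. H. Poole, F. Sciortino, U. Essmann, and H. E. Stanley, Nature **360**, 324 (1992).
2. R. S. Singh, J. W. Biddle, P. G. Debenedetti, and M. A. Anisimov, J. Chem. Phys. **144**, 144504 (2016); arXiv:1602.04242.
3. S. D. Overduin and G. N. Patey, J. Chem. Phys. **143**, 094504 (2015).
4. P. G. Debenedetti, F. Sciortino, and G. H. Zerze, Science **369**, 289 (2020).
5. F. Sciortino, T. E. Gartner III, and P. G. Debenedetti, J. Chem. Phys. **160**, 104501 (2024).
6. J. C. Palmer *et al.*, Nature **510**, 385 (2014).
7. J. Lee and J. M. Kosterlitz, Phys. Rev. Lett. **65**, 137 (1990).
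8. F. Pabst and A. Hassanali, arXiv:2604.00794 (2026).
9. C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
10. J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
11. R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
12. M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).
13. C. A. Cerdeiriña and H. E. Stanley, Phys. Rev. Lett. **120**, 120603 (2018).
14. C. Borgs and W. Janke, Phys. Rev. Lett. **68**, 1738 (1992).
15. M. Mueller, W. Janke, and D. A. Johnston, Phys. Rev. Lett. **112**, 200601 (2014).
16. H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 8 and 16.
17. Y. C. Kim and M. E. Fisher, Phys. Rev. E **68**, 041506 (2003).
18. M. M. Tsypin and H. W. J. Blöte, Phys. Rev. E **62**, 73 (2000).
19. A. D. Bruce and N. B. Wilding, Phys. Rev. Lett. **68**, 193 (1992).
20. N. J. Calkin and H. S. Wilf, SIAM J. Discrete Math. **11**, 54 (1998).
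21. S. Friedland and U. N. Peled, Adv. Appl. Math. **34**, 486 (2005).
22. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 2.

## Appendix: Bounds from the Transfer Operator

Lemma 1 adapts the eigenvalue bounds of Refs. [20, 21] to periodic boxes. Lemma 2 combines it with the chessboard argument of Ref. [10].

Along any axis, the Boltzmann weight of one layer of cells defines a transfer operator $\mathsf T$. Its kernel is bounded, so $\mathsf T$ is Hilbert–Schmidt, and the mirror condition makes it real and symmetric. The same holds for the operator of a slab with prescribed ranges for the volumes of blocks spanning its thickness, because reflection in the midplane preserves those volumes.

### Proof of Lemma 1

Let $f=\ln Z(L_1,L_2,L_3)$. For even $L_1$, we have $f=\ln\sum_k|\Lambda_k|^{L_1}$, where the $\Lambda_k$ are the eigenvalues of $\mathsf T$. Hence $f$ is convex in $L_1$, and $f/L_1$ is nonincreasing. The same is true along the other axes. Thus $f/(L_1L_2L_3)$ decreases to $\psi$ whatever the order of limits, which proves the first claim.

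If $g$ is convex on the positive even integers and $g(j)/j$ decreases to $g_\infty$, then

$$
g(L)-g(\ell)\le\ell g_\infty\le\tfrac12g(L),\qquad \ell=L/2 . \tag{A1}
$$

Define $f_1(L_2,L_3)=\lim f/L_1$ and $f_2(L_3)=\lim f_1/L_2$. Both inherit convexity and monotonicity. Applying Eq. (A1) along axes 3, 2 and 1 in turn gives

$$
\begin{aligned}
\ell\psi&\ge f_2(L)-f_2(\ell),\\
\ell^2\psi&\ge f_1(L,L)-f_1(\ell,L)-\tfrac12f_1(L,\ell),\\
\ell^3\psi&\ge f(L,L,L)-f(\ell,L,L)-\tfrac12f(L,\ell,L)-\tfrac14f(L,L,\ell).
\end{aligned}
$$

By Eq. (3), each half-box value of $f$ is at most $(\ln Z_L+D)/2$. Therefore $\ell^3\psi\ge(\ln Z_L-7D)/8$. ∎

### Proof of Lemma 2

We use Hölder's inequality for Schatten norms [22]:

$$
|{\rm Tr}\,\mathsf X_1\cdots\mathsf X_k|\le\prod_i\big({\rm Tr}\,|\mathsf X_i|^{p_i}\big)^{1/p_i},\qquad\sum_i\frac1{p_i}=1 . \tag{A2}
$$

Let axis 1 be the direction in which the blocks need not be aligned. Let $Z_M^*$ be the partition function restricted so that every grid block has $\bar v\in I'$.

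Cut the box into $n$ slabs normal to axis 3. The partition function restricted to the event in Eq. (6) is ${\rm Tr}\,\mathsf X_1\cdots\mathsf X_n$, with each $\mathsf X_i$ symmetric. Since $n$ is even, Eq. (A2) bounds it by $\prod_i({\rm Tr}\,\mathsf X_i^n)^{1/n}$. Each trace in this product describes the constraints of one slab copied into all slabs.

Repeat the argument along axis 2. The resulting bound is the geometric mean, over the $n^2$ rows parallel to axis 1, of the partition functions in which the constraints of one row are copied into every row.

Suppose that a row contains $k$ of the blocks. Its copied partition function is ${\rm Tr}(\mathsf X\mathsf T^{m_1}\cdots\mathsf X\mathsf T^{m_k})$, where $\sum m_i=M-k\ell$ and $\mathsf X$ describes a slab whose $n^2$ blocks all have $\bar v\in I'$. Apply Eq. (A2) with exponent $n$ for each $\mathsf X$ and exponent $M/m_i$ for each nontrivial power of $\mathsf T$. The trace is at most

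$$
({\rm Tr}\,\mathsf X^n)^{k/n}({\rm Tr}\,\mathsf T^M)^{1-k/n}=Z_M\,(Z_M^*/Z_M)^{k/n}.
$$

This bound also holds for $k=0$. Multiplying over the rows, the probability in Eq. (6) is at most $(Z_M^*/Z_M)^{j/n^3}$.

It remains to compare with the $L$-box. For symmetric $\mathsf X$ and even $n$, ${\rm Tr}\,\mathsf X^n\le({\rm Tr}\,\mathsf X^2)^{n/2}$. Using this along each axis gives $Z_M^*\le(Z_L^*)^{n^3/8}$.

If all eight blocks of the $L$-box have $\bar v\in I'$, so does the box, because $I'$ is an interval. Hence $Z_L^*\le Z_L\,{\rm Prob}_L(\bar v\in I')$. Finally, Lemma 1 gives

$$
Z_M\ge e^{M^3\psi}\ge\big(Z_Le^{-7D}\big)^{n^3/8}.
$$

Combining these inequalities yields Eq. (6). ∎
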